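\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Stability and oscillatory instability of dark solitons in the discrete nonlinear Schr\"odinger equation at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral stability of the onsite and intersite dark solitons of the defocusing discrete nonlinear Schr\"odinger equation for every coupling $C>0$. The oscillatory instability of the onsite soliton has so far rested on numerics, on formal expansions as $C\to\infty$, and on an eigenvalue count that assumes the absence of embedded eigenvalues. We prove that neither soliton ever has an embedded eigenvalue. We then prove that there is a single threshold $C_*\in(0.148,0.16)$: the onsite soliton is spectrally stable for $C\le C_*$, and its point spectrum is exactly one complex quartet for every $C>C_*$. The point spectrum of the intersite soliton is always exactly one real pair. Finally, we prove that the unstable onsite eigenvalue satisfies $\re\lambda\sim(\im\lambda)^2/4$ as $C\to\infty$. This corrects a recent formal prediction of the growth rate by a factor $\sqrt2$. No step uses computer assistance.
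\end{abstract}
\end{frontmatter}

\section{Introduction}

Waveguide arrays and condensates in deep optical lattices are commonly described by the discrete nonlinear Schr\"odinger equation (DNLS) \cite{Kev}. With a defocusing nonlinearity and unit background, it reads
\begin{equation}\label{dnls}
i\partial_t\psi=-\frac C2\Delta\psi-\psi+|\psi|^2\psi,\qquad
(\Delta\psi)_n=\psi_{n+1}-2\psi_n+\psi_{n-1},\quad n\in\Z .
\end{equation}
Its basic coherent structures are two dark solitons. The onsite soliton is centered on a lattice site, and the intersite soliton midway between two sites.

Johansson and Kivshar \cite{JK} found numerically that the onsite soliton loses stability to a quartet of complex eigenvalues at $C/2\approx0.076$. Pelinovsky and Kevrekidis \cite{PK1} proved that, for sufficiently small $C$, the onsite soliton is spectrally stable and the intersite soliton has a real pair of eigenvalues.

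As $C\to\infty$, the relevant eigenvalues become exponentially small. Adriano, Hasmi, Kusdiantara and Susanto \cite{AHKS} treated this limit by formal exponential asymptotics. They inferred the onsite instability from an eigenvalue count, under the assumption that no eigenvalue is embedded in the continuous spectrum. Lustri, Kevrekidis and Pelinovsky \cite{LKP} corrected the prefactor in \cite{AHKS} and obtained a formal expression for the real part of the quartet, guided by the theory of dark solitons in weak potentials \cite{PK2}. Multiprecision computations \cite{KAS} confirm the intersite formula, but they resolve the quartet only up to $C\approx2.5$. To our knowledge, the onsite instability has not been proved on any range of couplings, nor has a return to stability been excluded.

The present work settles these questions for all $C>0$. The main step is to exclude embedded eigenvalues. We follow the signs of the only decaying solution inward from infinity, an idea used for bright ground states on the line by Collot, Germain and Pacherie \cite{CGP} (see \cite{Kim} for higher dimensions). For the onsite dark soliton, signs alone give no contradiction, because a mode of negative Krein signature can have exactly those signs. We supply the missing quantitative estimate, which reduces to the positivity of a quintic polynomial. We then show that stability changes exactly once, and we determine the ratio of the growth rate to the squared frequency in the continuum limit.

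Section \ref{sec2} states and proves the stability theorem. Section \ref{sec3} treats the strong coupling limit. Section \ref{sec4} compares the results with published computations, and Section \ref{sec5} concludes. An auxiliary lemma on the stationary problem is proved in the Appendix.

\section{Dark Solitons}\label{sec2}

Put $c=C/2=\eps^{-2}$. We consider solutions of
\begin{equation}\label{stat}
c\Delta\phi=\phi^3-\phi,\qquad \phi_n\to\pm1\quad(n\to\pm\infty).
\end{equation}
A dark soliton centered at $n_0\in\{0,\frac12\}$ is a real solution with $\phi_{2n_0-n}=-\phi_n$ and $\phi_n>0$ for $n\ge1$. It is onsite if $n_0=0$ and intersite if $n_0=\frac12$. The words even and odd refer to reflection about $n_0$.

With $q=1-\phi^2$, the linearization of \eqref{dnls} on $\ell^2(\Z)\times\ell^2(\Z)$ is
\[
\mathcal L=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},\qquad
L_-=-c\Delta-q,\qquad L_+=-c\Delta+2-3q=L_-+2\phi^2 .
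\]
Its essential spectrum is $i[-\sqrt\Gamma,\sqrt\Gamma]$, where $\Gamma=4c(4c+2)$. The soliton is spectrally stable if the spectrum of $\mathcal L$ is purely imaginary. Our main result is the following.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item[(i)] For every $C>0$ and for both solitons, $\mathcal L$ has no eigenvalue in its essential spectrum, including the origin and the endpoints.
\item[(ii)] There is a number $C_*\in(0.148,0.16)$ such that the onsite soliton is spectrally stable if and only if $C\le C_*$. For every $C>C_*$, the point spectrum of $\mathcal L$ consists of four algebraically simple eigenvalues $\pm\lambda,\pm\bar\lambda$ with $\re\lambda>0$ and $\im\lambda>0$.
\item[(iii)] For the intersite soliton and every $C>0$, the point spectrum of $\mathcal L$ consists of two algebraically simple eigenvalues $\pm\lambda$ with $\lambda>0$.
\end{enumerate}
\end{theorem}

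Two elementary facts will be used repeatedly. The first is Green's identity. If $L=L_\pm$ and $f_my_{m+1}-f_{m+1}y_m\to0$ as $m\to\infty$, then
\begin{equation}\label{green}
c(f_ny_{n-1}-f_{n-1}y_n)=\sum_{m\ge n}\big[y_m(Lf)_m-f_m(Ly)_m\big].
\end{equation}
The second is:
\begin{quote}
(F) A bounded self-adjoint operator that is positive definite on a hyperplane and has a nontrivial kernel is nonnegative.
\end{quote}
Indeed, the hyperplane and the kernel then span the whole space.

\subsection{Time-independent solutions}

Write $d_n=\phi_n-\phi_{n-1}$ and $s=\sqrt{1+2c}>1$.

\begin{lemma}\label{profile}
Let $\phi$ be a real solution of \eqref{stat} with $\phi_n\le0$ for $n\le0$ and $\phi_n>0$ for $n\ge1$. Then $q>0$ and $d>0$. On the hyperplane $Y=\{w:\phi_1w_0=\phi_0w_1\}$, the form of $L_-$ is nonnegative and that of $L_+$ is uniformly positive. Moreover,
\begin{equation}\label{dq}
\frac1s\le\frac{d_n}{q_n}\le\frac1{s-1},\qquad q_n\le2(1+1/s)^{1-n}\qquad(n\ge1).
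\end{equation}
If $\phi_0=0$, then also
\begin{equation}\label{dq2}
\phi_1\ge\frac1s,\qquad \frac{d_n}{q_n}\ge\frac{s}{s^2-1},\qquad q_n\le c\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $|\phi|<1$. The neighbors of a zero of $\phi$ have strictly opposite signs, so only $\phi_0$ can vanish. Since
\begin{equation}\label{dd}
c(d_n-d_{n+1})=\phi_nq_n
\end{equation}
and $d_n\to0$ at both ends, $d$ is positive, and it decreases for $n\ge1$.

A finitely supported $w\in Y$ can be written as $w=\phi\theta$ with $\theta_0=\theta_1$. From $L_-\phi=0$ we get
\[
\ip{L_-w}{w}=c\sum_n\phi_n\phi_{n+1}|\theta_{n+1}-\theta_n|^2\ge0 .
\]
The claim for $L_+=L_-+2\phi^2$ follows, since $w$ vanishes wherever $\phi$ does.

Let $I_n=q_n^2-2cd_nd_{n+1}$. By \eqref{dd},
\[
I_{m-1}-I_m=q_{m-1}^2-q_m^2-2d_m(\phi_{m-1}q_{m-1}+\phi_mq_m)=(\phi_m^2-\phi_{m-1}^2)d_m^2 .
\]
If $\phi_n\ge0$, summation over $m>n$ gives $0\le I_n\le q_nd_{n+1}^2\le d_nd_{n+1}$. For $t=d_n/q_n$, this says
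\begin{equation}\label{tt}
\frac1{s^2}\le t\Big(t-\frac{\phi_n}{c}\Big)\le\frac1{s^2-1}.
\end{equation}
Using $0\le\phi_n\le1$ and $2c=s^2-1$, we obtain $1/s\le t\le1/(s-1)$. Hence $1-\phi_{n-1}\ge(1+1/s)(1-\phi_n)$, which completes \eqref{dq}.

If $\phi_0=0$, then \eqref{tt} at $n=0$ gives $\phi_1\ge1/s$. For $n\ge1$, it gives $t-\phi_n/(2c)\ge1/s$, and so $t\ge s/(s^2-1)$. Finally, $\phi_1q_1=c(d_1-d_2)<c\phi_1$, and $q_n\le q_1$ for $n\ge1$.
\end{proof}

For a dark soliton, $q$ is positive and decays. Thus the bottom of the spectrum of each of $L_\pm$ is a simple eigenvalue below the essential spectrum:
\[
L_+g=\alpha g,\qquad L_-h=\beta h,\qquad -1\le\beta<\min(\alpha,0).
\]
The ground states $g,h$ are positive, even and exponentially decaying. By Lemma \ref{profile}, each of $L_\pm$ has at most one negative eigenvalue. The next lemma, proved in the Appendix, shows that $\alpha$ always has the sign found in the two limits in \cite{PK1,AHKS}.

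\begin{lemma}\label{sign}
For each $c>0$ there is exactly one onsite and one intersite soliton. They depend smoothly on $c$ in $\ell^\infty$, and $L_+$ is invertible. One has $\alpha<0$ for the onsite soliton and $\alpha>0$ for the intersite soliton.
\end{lemma}

Set $T=L_-L_+$. We have $\mathcal L^2=-\operatorname{diag}(T,L_+TL_+^{-1})$, and $\mathcal L$ is similar to $-\mathcal L$. Therefore the spectra and eigenvalues of $\mathcal L$ and $T$ correspond under $\gamma=-\lambda^2$, with equal algebraic multiplicities when $\lambda\ne0$. Since $T$ is a compact perturbation of $-c\Delta(2-c\Delta)$, its spectrum outside $[0,\Gamma]$ consists of isolated eigenvalues of finite multiplicity.

\subsection{Embedded Eigenvalues}

We begin with the estimate needed in the onsite case. Let $\chi$ be the even solution of $L_-\chi=0$ with $\chi_0=1$. Define the positive even sequence $f$ by
\[
f_0=\phi_1+\frac{2\phi_1^3}{c},\qquad f_{\pm n}=d_n\quad(n\ge1).
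\]

\begin{lemma}\label{key}
For the onsite soliton and every $c>0$, we have $(L_+f)_n\ge0$ for $n\ge1$. The sequence $\chi$ grows linearly, and $\{n:\chi_n>0\}=\{|n|\le j\}$ for some $j\ge0$. Furthermore, $\sum_{n\in\Z}\chi_nf_n>0$.
\end{lemma}

\begin{proof}
Subtracting \eqref{stat} at consecutive sites gives $(L_+d)_n=(2\phi_n+\phi_{n-1})d_n^2$. Hence $(L_+f)_n>0$ for $n\ge2$, and the choice of $f_0$ gives $(L_+f)_1=0$.

The Wronskian $\chi_n\phi_{n+1}-\chi_{n+1}\phi_n$ equals $\phi_1$. Thus $\chi_n/\phi_n$ decreases linearly to $-\infty$ on $n\ge1$, and $\chi_{n+1}-\chi_n\to-\phi_1$. This gives the stated sign pattern. Since $\chi$ is even, and concave where it is positive, we also have $\chi\le1$.

Summing $c\Delta\chi=-q\chi$ and \eqref{dd}, we find $\sum_\Z q\chi=2c\phi_1=2\sum_{n\ge1}q_n\phi_n$. Telescoping $(1-\phi_n)^2$ gives
\[
2\sum_{n\ge1}d_n(1-\phi_n)=1-\sum_{n\ge1}d_n^2\le1-s^{-2}.
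\]
Together with \eqref{dq2}, these relations yield
\[
\sum_\Z q(1-\chi)=1+2\sum_{n\ge1}q_n(1-\phi_n)\le1+\frac{(s^2-1)^2}{s^3}.
\]
Now $\sum_\Z f=f_0+2$. The sequence $1-\chi$ is nonnegative and vanishes at $0$, while $f_n\le q_n/(s-1)$ for $n\ne0$. Therefore
\begin{align*}
\sum_\Z\chi f&\ge\frac1s+\frac4{s^3(s^2-1)}+2-\frac1{s-1}\Big(1+\frac{(s^2-1)^2}{s^3}\Big)\\
&=\frac{s^2(s-1)^2(s+1)+3-s}{s^3(s^2-1)}.
\end{align*}
The numerator is clearly positive for $1<s\le3$. For $s>3$, its first term exceeds $s$.
\end{proof}

\begin{lemma}\label{emb}
For both solitons and every $c>0$, $T$ has no eigenvalue in $[0,\Gamma]$.
\end{lemma}

\begin{proof}
An $\ell^2$ solution of $L_-w=0$ has zero Wronskian with $\phi\notin\ell^2$, so it vanishes. Since $L_+$ is invertible, $0$ is not an eigenvalue.

Suppose that $Ty=\gamma y$ with $0<\gamma\le\Gamma$ and $0\ne y\in\ell^2$. We may take $y$ real, and either even or odd. With $v=-L_+y/\gamma$, we have
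\begin{equation}\label{sys}
L_+y=-\gamma v,\qquad L_-v=-y .
\end{equation}

\emph{Behavior at infinity.} For $\w=(y,v)$, the system reads
\begin{equation}\label{vec}
c\Delta\w=(A-qB)\w,\qquad A=\begin{bmatrix}2&\gamma\\1&0\end{bmatrix},\quad B=\begin{bmatrix}3&0\\0&1\end{bmatrix}.
\end{equation}
Put $\rho=\sqrt{1+\gamma}$. The matrix $A$ has eigenvalues $1\pm\rho$, eigenvectors $e_\pm=(1\pm\rho,1)$ and spectral projections $P_\pm$. Define $z_\pm$ by $z_\pm+z_\pm^{-1}=2+(1\pm\rho)/c$. Since $1<\rho\le1+4c$, we have $|z_-|=1$, and we may take $0<z_+<1$. A fundamental solution of $c\Delta-A$ is
\begin{equation}\label{kernel}
G(j)=-\frac{z_+^{|j|}}{c(z_+^{-1}-z_+)}P_++\mathbf 1_{j<0}\,\frac{z_-^{j}-z_-^{-j}}{c(z_-^{-1}-z_-)}P_-,
\end{equation}
understood as a limit when $z_-=\pm1$. It grows at most linearly as $j\to-\infty$.

A solution of \eqref{vec} that tends to zero at $+\infty$ satisfies
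\[
\w_n=az_+^ne_+-\sum_{m\ge N}G(n-m)q_mB\w_m\qquad(n\ge N)
\]
for some constant $a$. For large $N$, the right side is a contraction in $\ell^\infty$ by \eqref{dq}. Such solutions therefore form a space of dimension at most one. Now replace the first term of $G$ by the one-sided kernel of the same form as the second. The resulting Volterra equation is a contraction in the norm $\sup z_+^{-n}|\w_n|$, and it produces a solution $z_+^n(e_++o(1))$. After rescaling, our eigenfunction is this solution. In particular, it decays exponentially, and $y_n,v_n>0$ for large $n$.

\emph{Positivity.} Suppose that $y_m,v_m>0$ for all $m\ge n$, where $n\ge2$. By \eqref{green},
\begin{align*}
c(\phi_nv_{n-1}-\phi_{n-1}v_n)&=\sum_{m\ge n}\phi_my_m>0,\\
c(\phi_ny_{n-1}-\phi_{n-1}y_n)&=\sum_{m\ge n}(2\phi_m^3y_m+\gamma\phi_mv_m)>0 .
\end{align*}
By induction, $y_n,v_n>0$ for every $n\ge1$.

\emph{Contradiction.} If $y$ is odd, then $0<\sum\phi y=-\sum vL_-\phi=0$. If $y$ is even and the soliton is intersite, then $0<\alpha\ip gy=-\gamma\ip gv<0$.

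There remains an even $y$ for the onsite soliton. For $n\ge1$, Lemma \ref{key} and \eqref{green} give
\[
c(f_ny_{n-1}-f_{n-1}y_n)=\sum_{m\ge n}\big[y_m(L_+f)_m+\gamma f_mv_m\big]>0 .
\]
Thus $y_n/f_n$ is positive and decreasing in $|n|$. By the sign pattern of $\chi$,
\[
\sum\chi y\ge\frac{y_j}{f_j}\sum\chi f>0 .
\]
However, $\sum\chi y=-\sum vL_-\chi=0$.
\end{proof}

\subsection{Linear Stability}

Lemmas \ref{real}--\ref{mono} concern the onsite soliton, for which $\beta<\alpha<0$. Define
\[
S(\gamma)=\gamma L_+^{-1}-L_- .
\]
Since $S(\gamma)L_+=\gamma-T$, a number $\gamma$ is an eigenvalue of $T$ exactly when $S(\gamma)$ has a kernel. We first exclude real instabilities by comparing the negative cones of the two operators, in the spirit of Grillakis \cite{Gr}.

\begin{lemma}\label{real}
The form of $L_-$ is nonnegative on $g^\perp$, and $T$ has no negative eigenvalue.
\end{lemma}

\begin{proof}
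By \eqref{green},
\[
c(h_ng_{n-1}-h_{n-1}g_n)=\sum_{m\ge n}(\beta-\alpha+2\phi_m^2)g_mh_m .
\]
The corresponding sum over $\Z$ vanishes, and the factor in parentheses increases with $|m|$. Hence the right side is positive for $n\ge1$, and $g_n/h_n$ decreases with $|n|$.

Suppose that the infimum $\mu$ of the form of $L_-$ on unit vectors in $g^\perp$ is negative. It lies below the essential spectrum, so it is attained at a real $w$ with $(L_--\mu)w=\theta g$. The only negative eigenvalue of $L_-$ is $\beta$, and $\ip gh>0$. Therefore $\mu>\beta$, the operator $L_--\mu$ is invertible, and $\theta\ne0$. Rescale $w$ so that $\theta=-1$. Then $w$ is even, and $\ip wh=\ip gh/(\mu-\beta)>0$.

Let $I$ be a maximal interval on which $w>0$, and put $\tilde w=w\mathbf 1_I$. As $w\le0$ at the sites adjacent to $I$,
\[
\ip{(L_--\mu)\tilde w}{\tilde w}\le-\sum_{n\in I}g_nw_n<0 .
\]
Lemma \ref{profile} forces $0\in I$. Since $w\perp g$, it follows that $\{w>0\}=\{|n|\le k\}$ for a finite $k$. Then $\ip wg\ge(g_k/h_k)\ip wh>0$, a contradiction.

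For $\gamma<0$, the operator $-S(\gamma)=L_-+|\gamma|L_+^{-1}$ is therefore positive definite on $g^\perp$. Its form is negative at $g$, because $L_-\le L_+$ and $\alpha<0$. By (F), its kernel is trivial.
\end{proof}

We use Pontryagin's theorem \cite{Pon,Bog}, which also underlies the eigenvalue count of \cite{CP}, in the following form. Let $J$ be bounded, self-adjoint and invertible, with a one-dimensional negative spectral subspace. If $T$ is bounded and $JT$ is self-adjoint, then $T$ has an eigenvector $u$ with $\ip{Ju}u\le0$. Moreover, its eigenvalues in the open upper half-plane have total algebraic multiplicity at most one. Here $J=L_+$.

Let
\[
\mathcal I=\{c>0:\ S(\gamma)\ge0\text{ for some }\gamma>\Gamma\}.
\]

\begin{lemma}\label{alt}
If $c\in\mathcal I$, then the soliton is spectrally stable, and every $\gamma$ with $S(\gamma)\ge0$ satisfies $\gamma\le\alpha\beta\le1$. If $c\notin\mathcal I$, then the point spectrum of $T$ is one conjugate pair of simple nonreal eigenvalues. The set $\mathcal I$ is closed in $(0,\infty)$.
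\end{lemma}

\begin{proof}
Suppose that $S(\gamma)\ge0$. Testing with $g$ gives $\gamma/\alpha\ge\beta$, that is, $\gamma\le\alpha\beta$. If $S(\gamma')w=0$ with $\gamma'$ nonreal, then $\ip{L_+^{-1}w}w=\ip{L_-w}w=0$. Hence $\ip{S(\gamma)w}w=0$, and so $S(\gamma)w=0$. Subtracting the two equations gives $w=0$. With Lemma \ref{real}, this proves stability.

For $\gamma>\Gamma$ and $w\perp g$, we have
\begin{equation}\label{pos}
\ip{S(\gamma)w}w\ge\Big(\frac\gamma{4c+2}-4c\Big)\|w\|^2,
\end{equation}
with a positive constant. By Lemmas \ref{emb} and \ref{real}, any real eigenvalue of $T$ exceeds $\Gamma$. By \eqref{pos} and (F), its existence implies $c\in\mathcal I$. So for $c\notin\mathcal I$ there is no real eigenvalue, and Pontryagin's theorem gives exactly one simple conjugate pair. Isolated nonreal eigenvalues persist under small changes of $c$, so the complement of $\mathcal I$ is open.
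\end{proof}

\subsection{Critical Coupling}

Below, $\delta_0$ denotes the indicator of the site $0$, and also multiplication by it.

\begin{lemma}\label{bounds}
The set $\mathcal I$ contains a neighborhood of $0.074$ and is contained in $(0,0.08)$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} If $c\in\mathcal I$, then $\Gamma<\alpha\beta\le\beta^2\le1$, so $c<1/4$. By \eqref{dq2}, $q\le c+(1-c)\delta_0$. For $p>0$, the lowest eigenvalue of $-c\Delta-p\delta_0$ is $2c-\sqrt{4c^2+p^2}$. Hence
\[
|\beta|\le\sqrt{4c^2+(1-c)^2}-c .
\]
The right side is convex in $c$, and it is less than $0.854$ at $c=0.08$ and at $c=1/4$. Between these values, $\beta^2<0.73<0.7424\le\Gamma$. Thus $c<0.08$.

\emph{Lower bound.} Let $c<1/2$. Replacing $q$ by $\delta_0\le q$ gives operators $\hat L_\pm\ge L_\pm$. For $0\le t\le1$, the operator $L_t=L_++t(\hat L_+-L_+)$ is positive definite on $Y$, and its form at $\delta_0$ equals $2c-1<0$. It is Fredholm, so it is invertible by (F). Since $\partial_tL_t^{-1}=-L_t^{-1}(\hat L_+-L_+)L_t^{-1}\le0$, we obtain
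\[
S(\gamma)\ge\hat S(\gamma):=\gamma\hat L_+^{-1}-\hat L_-\qquad(\gamma>0).
\]
Inequality \eqref{pos} holds for $\hat S$ on the orthogonal complement of the ground state of $\hat L_+$. By (F), it suffices to find an eigenvalue $\gamma>\Gamma$ of $\hat L_-\hat L_+$.

For $\rho>1+4c$, both $z_\pm$ can be chosen in $(-1,1)$. Substitute $\w_n=\sum_\pm a_\pm z_\pm^{|n|}e_\pm$ into \eqref{vec} with $q=\delta_0$. The only condition arises at $n=0$:
\[
\sum_\pm a_\pm(\sigma_\pm-B)e_\pm=0,\qquad
\sigma_\pm=c(z_\pm^{-1}-z_\pm)=\pm\sqrt{(\rho\pm1)(\rho\pm1\pm4c)} .
\]
Its determinant is $2\rho D(\rho)$, where
\[
D(\rho)=\sigma_+\sigma_-+3-(2-1/\rho)\sigma_+-(2+1/\rho)\sigma_- .
\]
We have $D\to-\infty$ as $\rho\to\infty$. At $\rho=1+4c$, we have $\sigma_-=0$ and $\sigma_+^2=2\rho(\rho+1)$. Thus $D>0$ there provided that $2(\rho+1)(2\rho-1)^2<9\rho$. For $c=0.074$ we have $\rho=1.296$, and this inequality reads $11.638\ldots<11.664$. So $D$ has a zero $\rho>1+4c$ for all $c$ near $0.074$.
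\end{proof}

The next lemma shows that stability, once lost, is never regained.

\begin{lemma}\label{mono}
If $c\in\mathcal I$, then $\mathcal I$ contains all $c'<c$ sufficiently close to $c$.
\end{lemma}

\begin{proof}
Let $\mu(\gamma,c)$ be the bottom of the spectrum of $S(\gamma)$. If $\mu(\gamma,c)>0$ for some $\gamma>\Gamma$, the claim follows by continuity. Otherwise $\mu(\cdot,c)$ attains the maximum value $0$ at some $\gamma\in(\Gamma,1]$. By \eqref{pos}, $\mu$ is a simple isolated eigenvalue near this point. It is therefore differentiable, and $\partial_\gamma\mu=0$. It suffices to prove that $\partial_c\mu<0$.

Let $w$ be a real eigenvector, and put $u=L_+^{-1}w$. The conditions $\mu=\partial_\gamma\mu=0$ give
\begin{equation}\label{neutral}
\ip{L_+u}u=\ip{L_-w}w=0 .
\end{equation}
Write $U=\sum_{n\ne0}u_n^2$. By \eqref{dq2} and \eqref{neutral}, $(2-3c)U\le u_0^2$, so we may normalize $u_0=1$. As $c<0.08$, we obtain
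\[
U<0.57,\qquad |w_0|=|1-2c+c(u_1+u_{-1})|\ge1-2c-c\sqrt{2U}>0.75 .
\]
The operator inequality $(L_++1)(4c+2-L_+)\ge0$ and \eqref{neutral} give
\[
\|w\|^2\le(4c+2)(1+U)<3.65 .
\]

Let a dot denote $\partial_c$. Differentiating \eqref{stat} gives $L_+\dot\phi=-q\phi/c$, with $\dot\phi_0=0$. On $n\ge1$, the potential $2-3q$ is positive, and \eqref{dq2} yields
\[
|L_+\dot\phi|\le\phi,\qquad L_+\phi=2\phi^3\ge2(1-c)\phi .
\]
By the maximum principle, $|\dot\phi|\le\phi/(2(1-c))$ there. Hence $|\dot q|\le1/(1-c)<1.09$ on $\Z$, and $\dot q_0=0$.

Finally, \eqref{neutral} gives $\ip{-\Delta w}w=c^{-1}\sum qw^2\ge w_0^2/c$. Therefore
\begin{align*}
-\|w\|^2\partial_c\mu&=\gamma\ip{(-\Delta-3\dot q)u}u+\ip{(-\Delta-\dot q)w}w\\
&\ge\frac{w_0^2}c-1.09\,(3U+\|w\|^2)>7-1.09\cdot5.36>0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is Lemma \ref{emb}. By Lemmas \ref{alt} and \ref{bounds}, $c_*=\max\mathcal I$ exists and lies in $(0.074,0.08)$. If some $c<c_*$ were outside $\mathcal I$, the least element of $\mathcal I\cap[c,c_*]$ would contradict Lemma \ref{mono}. Hence $\mathcal I=(0,c_*]$, and Lemma \ref{alt} gives (ii) with $C_*=2c_*$.

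For the intersite soliton, $L_+>0$, so $T$ is similar to the self-adjoint operator $L_+^{1/2}L_-L_+^{1/2}\le\Gamma$. Like $L_-$, this operator has a one-dimensional negative spectral subspace. Together with Lemma \ref{emb}, this proves (iii).
\end{proof}

Both instabilities are also nonlinear. Equation \eqref{dnls} is a smooth differential equation on $\phi+\ell^2$. The unstable manifold theorem gives a nonstationary solution that converges to $\phi$ in this space as $t\to-\infty$. At $t=0$, it has positive $\ell^\infty$ distance from the set of shifts and phase rotations of $\phi$.

\section{Strong Coupling Limit}\label{sec3}

We now express the unstable eigenvalue through the lowest eigenvalue $\alpha$ of the self-adjoint operator $L_+$. The errors are relative, so the result is meaningful however small $\alpha$ is.

\begin{theorem}\label{thm2}
Let $\lambda$ be as in Theorem \ref{thm1}. As $C\to\infty$, we have $\alpha\to0$. For the intersite soliton, $\lambda\sim\sqrt{2\alpha/3}$. For the onsite soliton,
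\begin{equation}\label{asym}
\im\lambda\sim\sqrt{\frac{2|\alpha|}3},\qquad \re\lambda\sim\frac{|\alpha|}6,\qquad\text{and hence}\qquad\frac{\re\lambda}{(\im\lambda)^2}\to\frac14 .
\end{equation}
\end{theorem}

The proof derives a lattice counterpart of the characteristic equation obtained in \cite{PK2} for weak external potentials.

\begin{proof}
Put $\eta=C^{-1/2}$, $\xi_n=\eta(n-n_0)$ and $Q=\sech^2\xi$, so that $c\Delta$ approximates $\frac12\partial_\xi^2$. Constants $K$ are independent of small $\eta$.

\emph{Step 1: the soliton and the ground state.} By \eqref{dq}, $d_n=\eta(1+O(\eta))(1-\phi_n^2)$ for $n\ge1$, and $q_n\le Ke^{-3|\xi_n|/4}$. Gronwall's inequality and this tail bound give $\phi_n-\tanh\xi_n\to0$ uniformly.

The trial function $Q(\xi_n)$ gives $\limsup\alpha\le0$. Normalize $\max g=1$. Outside a fixed $\xi$-interval we have $2-3q-\alpha>1$, so $g_n\le Ke^{-|\xi_n|}$ by the maximum principle. The equation bounds the second difference quotients of $g$. Every subsequential limit of $g$ is thus a nonnegative $L^2$ eigenfunction of $-\frac12\partial_\xi^2+2-3Q$ with maximum $1$. It follows that $g\to Q$ and $\alpha\to0$.

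\emph{Step 2: solutions on the half-line.} For the moment let $\lambda$ be a free parameter in a small fixed disc about $0$, and consider \eqref{vec} with $\gamma=-\lambda^2$. Set
\[
k_\pm=\sqrt{1+\lambda}\pm\sqrt{1-\lambda},\qquad
\kappa_\pm=\frac2\eta\operatorname{arsinh}\frac{\eta k_\pm}2,\qquad z_\pm=e^{-\eta\kappa_\pm}.
\]
Then $1\pm\rho=k_\pm^2/2$, and the kernel \eqref{kernel} is analytic in $\lambda$. On a sufficiently small disc, $|\kappa_-|<1/8$ and
\[
|G(j)|\le K\eta e^{-\eta j}\quad(j\ge0),\qquad |G(j)|\le K\eta e^{\eta|j|/4}\quad(j<0).
\]
Consider the equations
\begin{equation}\label{jost}
\w_n^\pm=e^{-\kappa_\pm\xi_n}e_\pm-\sum_{\xi_m\ge X}G(n-m)q_mB\w_m^\pm\qquad(\xi_n\ge X).
\end{equation}
In the norm $\|\w\|=\sup e^{-\xi_n/4}|\w_n|$, the sum is bounded by $Ke^{-\xi_n/2}\|\w\|$. For a large fixed $X$, these equations are therefore contractions, uniformly in $\eta$ and $\lambda$. We continue their solutions $\w^\pm=(y^\pm,v^\pm)$ to the left by \eqref{vec}. They are analytic in $\lambda$ and real for real $\lambda$.

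The function $\kappa_-(\lambda)=\lambda+O(\lambda^3)$ is univalent near $0$, odd, and real on the real axis. Thus $\re\kappa_->0$ when $\re\lambda>0$, and in that case both solutions decay exponentially at $+\infty$.

The uniform bounds and \eqref{vec} control second difference quotients on compact $\xi$-intervals. Any subsequential limit as $\eta\to0$ solves the integral equation whose Riemann sum is \eqref{jost}, and that equation is again a contraction. Hence $\w^\pm$ and their first difference quotients converge locally uniformly in $\xi$. By Vitali's theorem, the convergence is also locally uniform in $\lambda$.

By variation of constants, the two limits form a basis of the solutions of the continuum system that have the form $ae^{-k_-\xi}e_-+O(e^{-\xi/2})$. Direct substitution shows that another basis is
\begin{equation}\label{explicit}
v_\pm=e^{-k_\pm\xi}\Big(\frac{k_\pm}2+\tanh\xi\Big),\qquad
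y_\pm=\frac{k_\pm^2}2v_\pm-\frac{k_\pm}2e^{-k_\pm\xi}Q .
\end{equation}

\emph{Step 3: the characteristic equation.} Let $\mathcal Nw=(w_1-w_{-1})/(2\eta)$ in the onsite case, and $\mathcal Nw=(w_1-w_0)/\eta$ in the intersite case. A solution $(y,v)$ of \eqref{vec} is even exactly when $\mathcal Ny=\mathcal Nv=0$. Take
\[
(y,v)=(\mathcal Nv^-)\,\w^+-(\mathcal Nv^+)\,\w^-,
\]
so that $\mathcal Nv=0$. Write $[w]=\eta\sum_{\xi_n\ge0}g_nw_n$, where a term with $\xi_n=0$ receives weight $\frac12$. Green's identity, with $L_+y=\lambda^2v$ and $L_+g=\alpha g$, gives the exact relation
\[
\tfrac12g_0\,\mathcal Ny=\lambda^2[v]-\alpha[y].
\]

Since $v_\pm'(0)=\mp\sqrt{1-\lambda^2}$, the limit of $(y,v)$ is a nonzero multiple of the sum of the two solutions \eqref{explicit}. Expanding that sum in $\lambda$, we find
\[
y_++y_-=\Big(1-\frac\lambda2\Big)Q+O(\lambda^2),\qquad
v_++v_-=1+\lambda\Big(\frac12-\xi\tanh\xi\Big)+O(\lambda^2),
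\]
with remainders bounded by $K|\lambda|^2e^{\xi/4}$. The integrals of $Q$, $Q^2$ and $Q\,\xi\tanh\xi$ over $(0,\infty)$ are $1$, $\frac23$ and $\frac12$. Thus, on a smaller fixed disc and for small $\eta$, neither $[y]$ nor $[v]$ vanishes, and uniformly there
\[
r_\eta(\lambda):=\frac{[y]}{[v]}\longrightarrow r_0(\lambda)=\frac23-\frac\lambda3+O(\lambda^2).
\]
The function $r_\eta$ is analytic and has real Taylor coefficients. Every root of
\begin{equation}\label{char}
\lambda^2=\alpha\,r_\eta(\lambda)
\end{equation}
with $\re\lambda>0$ gives a nonzero even decaying solution, and hence an eigenvalue of $\mathcal L$.

\emph{Step 4: the root.} The function $\lambda/\sqrt{r_\eta(\lambda)}$ has an analytic inverse on a disc independent of small $\eta$, with uniform bounds. Therefore \eqref{char} has the root
\[
\lambda=\sqrt{r_\eta(0)}\,\sqrt\alpha+\tfrac12r_\eta'(0)\,\alpha+O(|\alpha|^{3/2}),
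\]
where $\sqrt\alpha=i\sqrt{|\alpha|}$ if $\alpha<0$. The real numbers $r_\eta(0)$ and $r_\eta'(0)$ tend to $\frac23$ and $-\frac13$. For either sign of $\alpha$, this root has positive real part and the asserted asymptotics. By Theorem \ref{thm1}, it is the eigenvalue $\lambda$ defined there.
\end{proof}

\section{Comparison with numerical results}\label{sec4}

We performed no numerical computations, and all data quoted here are from the literature. The threshold $C/2\approx0.076$ of \cite{JK} lies in our interval $(0.074,0.08)$. Theorem \ref{thm1} also shows that the windows of stability seen on finite lattices have no counterpart on $\Z$.

For the intersite soliton at $\eps=0.3$, Table 1 of \cite{KAS} lists $\lambda=3.60789\times10^{-7}$ and $\alpha=1.94852\times10^{-13}$. These give $\lambda^2/\alpha\approx0.668$, close to the limit $2/3$. The formulas in \cite{AHKS} give $4/3$, so Theorem \ref{thm2} justifies the factor-of-two correction made in \cite{LKP,KAS}.

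For the onsite soliton, Eq.~(59) of \cite{LKP} predicts $\re\lambda/(\im\lambda)^2\to1/(4\sqrt2)\approx0.177$, whereas we have proved that the limit is $1/4$. The eigenvalues listed in \cite{KAS} for $\eps=1$ and $\eps=0.9$ are $0.00752+0.15696i$ and $0.00274+0.09650i$. Their ratios are $0.305$ and $0.294$. These spacings are not small, but both values are close to $\frac14+0.055\,\eps^2$.

The formal expansion of \cite{AHKS} gives $|\alpha|\sim3\sqrt2\pi^2|\Lambda_1|\eps^{-5}e^{-\sqrt2\pi^2/\eps}$ with $|\Lambda_1|\approx2533$. It was tested for the intersite soliton in \cite{KAS}. We do not prove this expansion, and neither theorem uses it. If it is accepted, \eqref{asym} gives the onsite growth rate
\[
\re\lambda\sim\frac{\pi^2|\Lambda_1|}{\sqrt2}\,\eps^{-5}e^{-\sqrt2\pi^2/\eps}.
\]
The prefactor is about $1.77\times10^4$, in place of the value $1.25\times10^4$ in \cite{LKP}.

\section{Conclusion}\label{sec5}

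We have obtained the spectral stability diagram of the two fundamental dark solitons of the DNLS for all couplings. The hypothesis on embedded eigenvalues made in \cite{AHKS} always holds. The onsite soliton changes stability exactly once, and it keeps a single complex quartet from there to the continuum limit. The intersite soliton always has a single real pair.

The exclusion of real eigenvalues uses little beyond the monotonicity of $\phi^2$ and the sign of $\alpha$. By contrast, Lemma \ref{key} uses the cubic nonlinearity in an essential way. It would be interesting to know whether saturable or competing nonlinearities admit couplings at which the quartet returns to the imaginary axis.

\section*{Appendix: Proof of Lemma \ref{sign}}

\emph{Existence.} Consider \eqref{stat} on $n\ge1$, with the boundary rule $\phi_0=0$ or $\phi_0=-\phi_1$. The constant $1$ is a supersolution. For large $N$ and small $\delta>0$, the sequence equal to $\delta\sin(\pi(n-n_0)/N)$ for $n-n_0<N$, and to zero beyond, is a subsolution. Monotone iteration gives a solution with $0<\phi_n\le1$. It is concave, and hence increases to $1$. Odd reflection gives the two solitons.

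To prove uniqueness and nondegeneracy, we count complex solutions $\phi=a+ib$ of \eqref{stat}, using the supremum norm. They satisfy
\begin{equation}\label{ab}
c\Delta a=(a^2-3b^2-1)a,\qquad Hb:=-c\Delta b+(3a^2-b^2-1)b=0 .
\end{equation}
Call such a solution \emph{admissible} if the following two conditions hold:
\begin{enumerate}
\item[(a)] for some $j$, we have $a_n\le0$ for $n\le j$ and $a_n\ge0$ for $n>j$;
\item[(b)] $b\ge0$ everywhere, or $b\le0$ everywhere.
\end{enumerate}
Call it \emph{degenerate} if $-c\Delta+3\phi^2-1$ annihilates a nonzero sequence that tends to zero at both ends. Every solution of \eqref{stat} satisfies $\|\phi\|_\infty^2\le1+4c$.

\emph{Admissibility is open among pairs $(\phi,c)$ solving \eqref{stat}.} By \eqref{ab}, the neighbors of a zero of $a$ have strictly opposite signs. So (a) permits at most one zero, and it persists under small perturbations.

At an admissible solution, $H$ is uniformly positive on a hyperplane. If $b=0$, this is Lemma \ref{profile}. Otherwise $b$ is an exponentially decaying eigenfunction of one sign, so it is the ground state, and we take $b^\perp$. This property of $H$ persists under small perturbations. By (F), a nonzero imaginary part of a nearby solution is then a ground state, so (b) persists.

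\emph{Compactness modulo shifts.} Let $\phi^k=a^k+ib^k$ be admissible, with $c_k\to c>0$. After shifting and conjugating, we have $j=0$ and $b^k\ge0$. Let $n_k\to\infty$, and let $a+ib$ be a pointwise subsequential limit of $\phi^k_{n_k+\cdot}$. It is a bounded solution of \eqref{ab} on $\Z$ with $a,b\ge0$. Each of $a,b$ is either positive or identically zero. We claim that $a+ib\equiv1$.

Suppose first that $a\equiv0$. By \eqref{ab} and positivity, ratios of neighboring values of $a^k$ are uniformly bounded for $n\ge3$. A subsequence of $a^k_{n_k+\cdot}/a^k_{n_k}$ thus converges to some $p\ge0$ with $p_0=1$ and $c\Delta p=-(1+3b^2)p$. This is impossible, since a nonnegative concave sequence on $\Z$ is constant. Hence $a>0$.

The bounded sequence $W_n=a_nb_{n+1}-a_{n+1}b_n$ satisfies
\[
c(W_n-W_{n-1})=2a_nb_n(a_n^2+b_n^2)\ge0 .
\]
Thus $a_nb_n\to0$ at both ends. Any limit of translates of $a+ib$ toward $\pm\infty$ therefore has one component identically zero, so $W_n\to0$ at both ends. By monotonicity $W\equiv0$, whence $b\equiv0$. The maximum principle now gives $0<a\le1$. So $a$ is concave, hence constant, and $a\equiv1$.

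The left tail is treated in the same way. The tails of $\phi^k$ thus converge to $\pm1$ uniformly in $k$, and a subsequence converges in $\ell^\infty$ to an admissible solution.

\emph{Admissible solutions are isolated.} On sequences tending to zero, the linearization is Fredholm of index zero. Its kernel has dimension at most one, by constancy of the Wronskian. At a nondegenerate solution, the implicit function theorem applies. At a degenerate one, Lyapunov--Schmidt reduction identifies the nearby solutions at coupling $c'$ with the zeros of a scalar function $F(\zeta,c')$, holomorphic in $\zeta$. The identification is through an injective holomorphic parametrization, and multiple zeros correspond exactly to degenerate solutions.

Fix $c$, and suppose that the set $Z$ of non-isolated admissible solutions is nonempty. It is shift invariant and compact modulo shifts. Hence $|1-\phi_0^2|^2+|1-\phi_1^2|^2$ attains its maximum on $Z$. At a maximizer we have $F(\cdot,c)\equiv0$, so $Z$ contains a nonconstant holomorphic disc centered there. By the maximum principle, $\phi_0$ and $\phi_1$ are constant on this disc. They determine the solution, so the disc is constant, a contradiction.

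\emph{Counting.} Call $c$ \emph{good} if there are exactly two admissible solutions modulo shifts, both nondegenerate. There are always at least two, namely the solitons constructed above. The set of good couplings is open, by compactness and the implicit function theorem.

It is also closed. Suppose that a limit of good couplings had a third admissible solution or a degenerate one. By Hurwitz's theorem, nearby good couplings would have at least three solutions modulo shifts, counted with multiplicity. These would be admissible by openness, which is a contradiction.

It remains to show that small $c$ is good, by the usual anti-integrable argument \cite{AA}. Since $|\phi^3-\phi|=O(c)$, each $\phi_n$ is within $O(c)$ of a symbol in $\{-1,0,1\}$. By diagonal dominance, each solution is nondegenerate and is determined by its symbols. It therefore equals its conjugate. An admissible solution is then increasing, by Lemma \ref{profile}, so its symbols are $(\dots,-1,0,\dots,0,1,\dots)$. If there were two or more zero symbols, the equation
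\[
(1-2c-\phi_n^2)\phi_n=-c(\phi_{n-1}+\phi_{n+1})
\]
would make $\phi$ positive at the first and negative at the last, contrary to monotonicity. Only two symbol sequences remain modulo shifts. Thus every $c>0$ is good.

This proves uniqueness and the invertibility of $L_+$. Smooth dependence on $c$ follows from the implicit function theorem, whose uniqueness statement preserves reality and oddness. In particular, $\alpha$ is continuous in $c$ and never zero. As $c\to0$, $L_+$ converges in norm to $2-3\delta_0$ for the onsite soliton and to $2$ for the intersite soliton. This fixes the sign of $\alpha$ for all $c$. \qed

\begin{thebibliography}{99}
\bibitem{Kev} P.G. Kevrekidis, \emph{The Discrete Nonlinear Schr\"odinger Equation}, Springer, 2009.
\bibitem{JK} M. Johansson, Yu.S. Kivshar, Discreteness-induced oscillatory instabilities of dark solitons, Phys. Rev. Lett. 82 (1999) 85--88.
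\bibitem{PK1} D.E. Pelinovsky, P.G. Kevrekidis, Stability of discrete dark solitons in nonlinear Schr\"odinger lattices, J. Phys. A 41 (2008) 185206.
\bibitem{AHKS} F.T. Adriano, A.N. Hasmi, R. Kusdiantara, H. Susanto, Exponential asymptotics of dark and bright solitons in the discrete nonlinear Schr\"odinger equation, arXiv:2507.13643 (2025).
\bibitem{LKP} C.J. Lustri, P.G. Kevrekidis, D.E. Pelinovsky, Exponential asymptotics for dark solitons of the discrete NLS model, arXiv:2604.01979 (2026).
\bibitem{PK2} D.E. Pelinovsky, P.G. Kevrekidis, Dark solitons in external potentials, Z. Angew. Math. Phys. 59 (2008) 559--599.
\bibitem{KAS} R. Kusdiantara, F.T. Adriano, H. Susanto, Multiprecision computation of bright and dark solitons in the discrete nonlinear Schr\"odinger equation, arXiv:2609.27663 (2026).
\bibitem{CGP} C. Collot, P. Germain, E. Pacherie, Absence of embedded spectrum for nonlinear Schr\"odinger equations linearized around one dimensional ground states, arXiv:2503.02957 (2025).
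\bibitem{Kim} T. Kim, Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations, arXiv:2610.26111 (2026).
\bibitem{Gr} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, Comm. Pure Appl. Math. 41 (1988) 747--774.
\bibitem{Pon} L.S. Pontryagin, Hermitian operators in spaces with indefinite metric, Izv. Akad. Nauk SSSR Ser. Mat. 8 (1944) 243--280.
\bibitem{Bog} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974, Chapter IX.
\bibitem{CP} M. Chugunova, D. Pelinovsky, Count of eigenvalues in the generalized eigenvalue problem, J. Math. Phys. 51 (2010) 052901.
\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199--219.
\end{thebibliography}
\end{document}
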